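\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Stab}{\operatorname{Stab}}

\title{\bf Statistical properties of closed braids\\ with a prescribed knot type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The knot entropy problem is solved for closed braids with any fixed number of strings. Every attainable link type occurs after $N$ steps of a symmetric random walk with probability $\rho^N$, up to a power of $N$, where $\rho$ is the spectral radius of the walk. Applications to the crumpled globule hypothesis and to the number of braids of bounded genus are given.
\end{abstract}

\tableofcontents

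\section{Introduction}

The knot entropy problem asks for the probability that a long random closed curve has a given knot type. For polygons in the cubic lattice this probability is exponentially small \cite{SW}, and it is conjectured that the exponential rate is the same for all knots. The conjecture has been proved for the narrowest lattice tube that admits knots, by means of the theory of 4-plats \cite{Bea}. Vershik, Nechaev and Bikbov \cite{VNB} motivated their study of locally free groups by this problem, and related it to random walks on noncommutative groups. The model in which the relation is most direct is the closure of a random walk on the braid group $B_n$ \cite{NGV}.

In this model explicit calculations have been made for $B_3$, which is virtually free modulo its centre \cite{NGV}. For general $n$, Ito \cite{Ito}, using work of Malyutin \cite{Mal}, showed that the braids whose closures have bounded genus form a transient set. We know of no determination of the rate for a knot when $n\ge4$. One obstacle is that a single knot, even the trivial one, may then be the closure of infinitely many conjugacy classes, related by exchange moves \cite{BiM}.

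A second question comes from polymer physics. The crumpled globule hypothesis \cite{GNS} says that the parts of an unknotted chain are themselves almost unknotted. For braids it predicts that a part of an unknotted braid with $N$ crossings has complexity about $\sqrt N$ rather than $N$. The support for this comes from simulations, from products of random matrices and from the locally free approximation \cite{NV,ITNM,FHN}.

In this paper both questions are treated for all $n$, all links, and all symmetric finitely supported walks $w_N$. Let $\rho$ be the spectral radius of the walk, and let $L$ be a link which the walk can produce at times of the parity of $N$. We prove (Theorem \ref{entropy}) that for large $N$
\begin{equation}\label{main}
N^{-C}\rho^N\ \le\ \mathbf P\{\text{the closure of $w_N$ is }L\}\ \le\ N^{C}\rho^N .
\end{equation}
Thus the knot entropy exists, does not depend on the knot, and equals a classical constant of the walk. The upper bound holds even for the union of all link types of bounded genus. We deduce that, given the closure, every sub-braid has length $O(\sqrt{N\log N})$ (Theorem \ref{crumple}), and that the braids of bounded genus have exactly half the logarithmic volume of $B_n$ (Theorem \ref{volume}).

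The idea is that a braid of small genus consists of pieces which occur twice, once forwards and once backwards. We keep the unknown parts of the braid in finitely many boxes, much as in the block-strand diagrams of Birman and Menasco. A Seifert surface shows that some box can always be merged with another one or broken into smaller ones. This step adapts the distance estimates of Hartshorn \cite{Har}, Bachman and Schleimer \cite{BS} and Li \cite{Li} to surfaces of unbounded Euler characteristic. The letters of the original word are followed through the process with the centroids of Behrstock and Minsky \cite{BM} and the medians of Bowditch \cite{Bow}.

\section{Basic definitions and formulation of the problems}

Fix $n\ge3$. The closure of $\beta\in B_n$ is an oriented link $\widehat\beta$, and $|\beta|$ is the length of $\beta$ in the Artin generators.

\begin{definition}
Let $L$ be an oriented link with $c$ components, and let $\chi(L)$ be the largest Euler characteristic of a Seifert surface for $L$ without closed components. The {\it genus} of $L$ is $g(L)=\frac12(c-\chi(L))$.
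\end{definition}

The genus is nonnegative and is additive under split union. A bound $g_0$ for the genus is fixed throughout.

\begin{definition}
Let $\mu$ be a symmetric probability measure whose support is a finite generating set of $B_n$, and let $w_N$ be the product of $N$ independent letters with law $\mu$. The {\it spectral radius} $\rho$ is the norm of convolution by $\mu$ on $\ell^2(B_n)$.
\end{definition}

We consider three problems.

\medskip\noindent{\bf 1. Knot entropy.} Find the asymptotics of $P_N(L)=\mathbf P\{\widehat w_N=L\}$. This is done in Section \ref{s5}, after the preparations of Sections \ref{s3} and \ref{s4}.

\medskip\noindent{\bf 2. Drift of the conditioned walk.} Estimate the lengths $|w_s^{-1}w_t|$ under the condition $\widehat w_N=L$ (Section \ref{s6}).

\medskip\noindent{\bf 3. Logarithmic volume.} Let $V(K)$ be the number of braids of length at most $K$, and $v=\lim K^{-1}\log V(K)$. Find the corresponding limit for braids with $g(\widehat\beta)\le g_0$ (Section \ref{s6}).

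\medskip
Below $N\ge2$, and $\Omega$ is a set of words $\omega$ of length $N$ in a fixed finite alphabet of braids. {\it Bounded} means bounded independently of $N$ and $\omega$, {\it near} means at a bounded distance, and {\it polynomial} means at most $N^{O(1)}$. For functions $x,y$ on $\Omega$ we write $x\preceq y$ if each value of $y$ occurs together with only polynomially many values of $x$. We write $x\asymp y$ if also $y\preceq x$. To {\it split} $\Omega$ is to divide it into polynomially many parts and treat each separately. A function $x\preceq1$ can be made constant by splitting.

Fix a partition of the time interval $[0,N]$ into a bounded number $k$ of consecutive blocks. Let $W_j$ be the product of the letters of $\omega$ in the $j$th block.

\begin{definition}
A function $x$ on $\Omega$ is {\it $j$-settled} if $x\preceq(A,B)$ for some functions $A,B$ with
$$A\preceq W_j,\quad A\preceq(W_1,\dots,W_{j-1}),\qquad B\preceq W_j,\quad B\preceq(W_{j+1},\dots,W_k).$$
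\end{definition}

Every $x\preceq1$ is $j$-settled. If $x\preceq(y,z)$ and $y,z$ are $j$-settled, then so is $x$. Our aim is to show that, for closures of bounded genus, $W_j$ is $j$-settled with a number of exceptions which does not depend on $k$.

\section{Cancellations in the group of a disc with holes}\label{s3}

\subsection{Medians and parallel segments}

Let $Y$ be an oriented disc with $r\ge3$ holes. Let $\Gamma(Y)$ be its mapping class group with the boundary fixed pointwise, and let $G=G(Y)$ be the quotient by the boundary twists. Thus $G$ is the pure mapping class group of a sphere with $r+1$ punctures. We fix an isomorphism $\Gamma(Y)\cong G\times\mathbb Z^{r+1}$. An element of $\Gamma(Y)$ of polynomial length is determined by its image in $G$ up to polynomially many possibilities.

A {\it domain} is a connected essential subsurface $Z\subseteq Y$ other than a pair of pants or a peripheral annulus. It has a hyperbolic curve graph $\CC(Z)$ and a projection $G\to\CC(Z)$ \cite{MM}, and $d_Z$ denotes the distance between projections. We write $d$ for the distance in the arc and curve graph of $Y$, which is quasi-isometric to $\CC(Y)$, and $o$ for a base vertex. Put $\xi=r-2$. We use the following known facts.

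\begin{itemize}
\item[(A)] (Behrstock and Minsky \cite{BM}.) There is a symmetric, equivariant, Lipschitz map $\kappa:G^3\to G$ such that $\kappa(x,y,z)$ projects near the centre of the triangle $x,y,z$ in every $\CC(Z)$. The set $\{\kappa(1,h,z):|z|\le R\}$ has $O(R^\xi)$ elements, uniformly in $h$. In particular the {\it interval} $[x,y]=\{\kappa(x,y,z):z\in G\}$ has polynomial size when $x^{-1}y$ has polynomial length.

\item[(B)] (Bowditch \cite{Bow}.) For a subset of $G$ of bounded cardinality there are a median graph $\Pi$ of bounded size, a map $\pi$ of the subset to $\Pi$, and a map $\lambda:\Pi\to G$ with the following properties. The image of $\pi$ generates $\Pi$ as a median algebra, $\lambda\pi$ is near the identity, $\lambda$ carries the median of $\Pi$ near $\kappa$, and at most $\xi$ walls of $\Pi$ cross pairwise.

\item[(C)] (Masur and Minsky \cite{MM}; see also \cite[Section 2]{BM}.) Distance in $G$ is comparable to the sum of those $d_Z$ which exceed a threshold. The stabilizer of a multicurve $\sigma$ is undistorted and is isomorphic to $\mathbb Z^{|\sigma|}\times\prod G(Z)$, where $Z$ runs over the components of $Y\setminus\sigma$ other than pairs of pants. If $x,y$ are near $\Stab(\sigma)$, so is $[x,y]$. If $x$ projects near $\sigma$ in every domain cut by $\sigma$, then $x^{-1}\sigma$ belongs to a fixed finite set.

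\item[(D)] (\cite{MM,Beh}.) If $d_U(x,y)$ is large enough and $\partial U$ cuts $Z$, then $\partial U$ projects near the geodesic between $x$ and $y$ in $\CC(Z)$.
\end{itemize}

Call a factorization $\phi=u_1\cdots u_l$, with partial products $y_0=1,\dots,y_l=\phi$, {\it straight} if each $y_b$ is near $[y_{b-1},\phi]$. Cutting a hierarchy path where it passes from one vertex of the main geodesic to the next gives one more fact.

\begin{itemize}
\item[(E)] (\cite{MM}.) Every $\phi\in G$ has a straight factorization into $O(1+d(o,\phi o))$ factors, each of which is near the stabilizer of a curve from a fixed finite set.
\end{itemize}

\begin{lemma}\label{parallel}
Let $x_1,x_2,x_3,x_4$ be $G$-valued functions on $\Omega$ at polynomial distances from each other. Suppose that $x_i$ is near $[x_{i-1},x_{i+1}]$ for all $i$ modulo $4$. Then $x_1^{-1}x_2\asymp x_4^{-1}x_3$.
\end{lemma}

\begin{proof}
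In each $\CC(Z)$ the square degenerates, by hyperbolicity: either the sides $x_1x_2$ and $x_4x_3$ are both bounded, or the other two sides are. Fix a large threshold. Call $Z$ horizontal if $d_Z(x_1,x_2)$ exceeds it, and vertical if $d_Z(x_1,x_4)$ does. No domain is both.

Suppose that $U$ is horizontal, $Z$ is not, and $\partial U$ cuts $Z$. By (D), applied to $x_1,x_2$ and to $x_4,x_3$,
\begin{equation}\label{four}
\text{all four points project near $\partial U$ in $\CC(Z)$.}
\end{equation}
In particular $Z$ is not vertical. By this and the symmetric statement, horizontal domains are disjoint from vertical ones.

Let $H$ be the subsurface filled by the curves lying in horizontal domains, an annulus contributing its core. Let $\sigma$ be the nonperipheral part of $\partial H$. Each component of $Y\setminus\sigma$ has no horizontal domains or has no vertical ones. A domain $Z$ cut by $\sigma$ is cut by a curve of some horizontal $U$ and is contained in no horizontal domain. So (\ref{four}) applies, and the four points project near $\sigma$ in $\CC(Z)$.

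By (C), after a common translation and bounded changes, the four points lie in the stabilizer of a multicurve from a finite set. In each factor $G(Z)$ one pair of opposite sides is bounded. Hence in this factor $x_1^{-1}x_2$ and $x_4^{-1}x_3$ determine each other up to boundedly many possibilities. The abelian factor allows polynomially many possibilities.
\end{proof}

\subsection{Spellings and their transfer}

\begin{definition}
A {\it spelling} of a function $\phi:\Omega\to G$ is a factorization
$$\phi=c_0R_1c_1\cdots R_qc_q,\qquad R_a=x_{a,1}x_{a,2}\cdots x_{a,k},$$
into functions of polynomial length, where $c_a\preceq1$ and $x_{a,j}\preceq W_j$. We call the $c_a$ {\it jumps}, the $R_a$ {\it runs}, and $x_{a,j}$ a {\it syllable of index $j$}.
\end{definition}

It is essential that the index increases along every run.

\begin{lemma}\label{transfer}
Let $\phi$ have a spelling with $q$ runs and a straight factorization $u_1\cdots u_l$, with $l$ bounded. After splitting $\Omega$, each $u_b$ has a spelling with $q$ runs whose partial products are near $[1,u_b]$, and the following holds for all but $\xi q^2$ indices $j$. If the new syllables of index $j$ are $j$-settled, then so are the old ones.
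\end{lemma}

\begin{proof}
Let $p_0=1,\dots,p_m=\phi$ be the partial products of the spelling. Apply (B) to these points and to $y_0,\dots,y_l$. Split $\Omega$ so that $\Pi$ and the positions of the points in $\Pi$ are constant.

For each wall $h$ choose an edge $\alpha\beta$ crossing it, and put $s_h=\lambda(\alpha)^{-1}\lambda(\beta)$. Two edges crossing $h$ are joined by a chain of squares. So by Lemma \ref{parallel} the choice is immaterial up to $\asymp$. For any vertices $\alpha,\beta$, the map $\lambda$ sends a geodesic between them near $[\lambda(\alpha),\lambda(\beta)]$. Hence (A) gives
\begin{equation}\label{walls}
\lambda(\alpha)^{-1}\lambda(\beta)\ \asymp\ (s_h:\ h\text{ separates }\alpha\text{ from }\beta).
\end{equation}

Put $\bar y_0=\pi p_0$ and $\bar y_b=\operatorname{med}(\bar y_{b-1},\pi y_b,\pi p_m)$. These vertices lie in order on a geodesic from $\pi p_0$ to $\pi p_m$, and $\lambda(\bar y_b)$ is near $y_b$ by straightness. The points
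$$\lambda\big(\operatorname{med}(\bar y_{b-1},\bar y_b,\pi p_e)\big),\qquad e=0,\dots,m,$$
form a path near $[y_{b-1},y_b]$ from near $y_{b-1}$ to near $y_b$. In $\Pi$, the $e$th step of this path crosses exactly those walls which are crossed by the old $e$th step and separate $\bar y_{b-1}$ from $\bar y_b$. By (\ref{walls}) the new step is $\preceq$ the old one. After bounded corrections of the first and last jumps we get a spelling of $u_b$.

By (\ref{walls}) again, an old syllable of index $j$ is $\preceq$ the new syllables of index $j$ together with the $s_h$, where $h$ runs over the walls which it crosses and which do not separate $\pi p_0$ from $\pi p_m$. The old path crosses such a wall at least twice. If $h$ is also crossed by a jump or by a syllable of another index, then $s_h$ is $j$-settled. Otherwise call $h$ and $j$ exceptional. The first two crossings of $h$ then occur in two runs $a<a'$, in opposite directions.

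Suppose that exceptional walls $h,h'$ with indices $j<j'$ have the same pair $(a,a')$. Name their sides so that run $a$ crosses both from $-$ to $+$. Run $a$ visits the quadrants $(-,-)$, $(+,-)$, $(+,+)$ in turn. Run $a'$ visits $(+,+)$, $(-,+)$, $(-,-)$. So $h$ and $h'$ cross. Each pair $(a,a')$ therefore accounts for at most $\xi$ exceptional indices.
\end{proof}

\section{Templates and Seifert surfaces}\label{s4}

\begin{definition}
A {\it template} is a compact connected oriented 3-manifold $M$, bounded by at most $n$ tori, together with disjoint parametrized surfaces $Y_1,\dots,Y_p$ in its interior. Each $Y_i$ is a disc with $r_i\ge3$ holes and is called a {\it box}. The template has {\it polynomial size} if $M$ has a polynomial triangulation in which the parametrizations are simplicial for triangulations of the models taken from a fixed finite list.
\end{definition}

For $\phi=(\phi_i)$ with $\phi_i\in\Gamma(Y_i)$, let $M(\phi)$ be obtained by cutting along each $Y_i$ and gluing the side $Y_i^-$ to the side $Y_i^+$ by $\phi_i$.

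\begin{definition}
The tuple $\phi$ is {\it admissible} if $M(\phi)$ is the exterior of an oriented link $L\subset S^3$ with $g(L)\le g_0$, and the counterclockwise circle around each hole of each box has positive linking number with $L$.
\end{definition}

Put $\Lambda=\bigcup\partial Y_i$. Let $E$ be the exterior of $L\cup\Lambda$, and let $X$ be $E$ cut along the boxes. The manifold $X$ depends only on the template, not on $\phi$. Its boundary consists of $\partial M$, the surface $\Y=\bigcup Y_i^\pm$, and annuli joining $\partial Y_i^-$ to $\partial Y_i^+$.

Every noncontractible simple curve in a box links $L$, so the boxes are incompressible. In Lemmas \ref{heavy}--\ref{product} we assume that $p\ge1$, that an admissible tuple exists, and that $X$ is irreducible. Then $E$ is irreducible with incompressible boundary, and $T=\Y\cup\partial M$ is incompressible in $X$.

\subsection{The heaviest box}

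Call a two-sided properly embedded surface $F\subset X$ {\it essential} if it has the following properties. It is $\pi_1$-injective. It meets the annuli in spanning arcs, and meets $\Y$ in essential arcs and noncontractible circles. Finally, a path in $F$ which is homotopic into $\Y$ with fixed ends is so homotopic, within $F$, into $F\cap\Y$. Put
$$\|F\|=-\chi(F)+\#\{\text{arcs of }F\cap\Y\}.$$

\begin{lemma}\label{heavy}
There is $D=D(p,g_0)$ such that for each admissible $\phi$ one can find an index $i$ and an essential surface $F$ as follows. The surface has $\nu\ge1$ arcs on each of $Y_i^\pm$, it satisfies $\|F\|\le D\nu$, and its arcs $a^\pm\subset Y_i^\pm$ satisfy $d(a^+,\phi_ia^-)\le D$.
\end{lemma}

\begin{proof}
Among the Seifert surfaces for $L$ with $\chi(S)=\chi(L)$, choose one which meets $\Lambda$ in the fewest points. Then $S^\circ=S\cap E$ is incompressible. Each component of $S^\circ$ has a boundary circle on a torus of $\partial M$, and has only one on that torus. So no component is a boundary parallel annulus. Since $\partial E$ consists of tori, $S^\circ$ is also boundary incompressible. In particular, no path in $S^\circ$ between different boundary circles is homotopic into $\partial E$.

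Remove the contractible circles of $S^\circ\cap Y_i$ by an isotopy. Let $\nu_i$ be the number of arcs of $S^\circ\cap Y_i$. It is positive because of the linking numbers. Choose $i$ with $\nu=\nu_i$ maximal, and let $F$ be $S^\circ$ cut along the boxes. Then
$$\|F\|=-\chi(S)+3(\nu_1+\dots+\nu_p)\le(2g_0+3p)\,\nu .$$

Now compress $F$ towards $\Y$, along arcs not parallel into $F\cap\Y$, for as long as possible. If the component to be compressed is an annulus with both circles in $\Y$, discard it instead. Each compression lowers $\|F\|$ by one, keeps $F$ $\pi_1$-injective, and creates no disc bounded by a circle of $\Y$. Every component therefore keeps $\|\cdot\|\ge0$, and there are at most $(2g_0+3p)\nu$ compressions.

The ends of the arcs do not move. Each arc remains homotopic to a path in $S^\circ$ between two different meridians of $\Lambda$, so it remains essential. By the loop theorem, applied in the double of $X$ along $\Y$, the final surface is essential.

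One compression changes at most two arcs and moves the system of arcs by a bounded distance. In any sequence of fewer than $\nu/2$ compressions, some arc on $Y_i^+$ is unchanged, and so is some arc on $Y_i^-$. Hence both systems move by $O(1+g_0+p)$ in all. At the start they were identified by $\phi_i$.
\end{proof}

Call a component $Y$ of $\Y$ {\it parallel} if, up to a collar of its boundary, it is a horizontal boundary component of an essential $I$-bundle in $(X,T)$. For a closed surface $Y$ and surfaces $F$ of bounded topology, the next statement is due to Li \cite{Li}.

\begin{lemma}\label{two}
Let $Y$ be a component of $\Y$ which is not parallel. Let $F,F'$ be essential surfaces with $\nu,\nu'\ge1$ arcs on $Y$, and suppose that $\|F\|\le D\nu$ and $\|F'\|\le D\nu'$. Then the distance between their arcs on $Y$ is bounded in terms of $D$.
\end{lemma}

\begin{proof}
We use the characteristic pair theorem \cite{JS,Joh}. It gives a union $(\Sigma,\Phi)\subset(X,T)$ of essential $I$-bundles and Seifert pairs into which every essential map of an annulus can be homotoped. Since $Y$ is not parallel, no component of $\Phi$ is isotopic to $Y$.

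Put $\partial F$ and $\partial F'$ in minimal position on $Y$. Each of their common points on $Y$ is the initial point of an arc $\beta$ of $F\cap F'$. No such $\beta$ is homotopic into $Y$. Otherwise, since both surfaces are essential, its ends would be joined by homotopic paths in $\partial F$ and in $\partial F'$, contrary to minimal position.

Regard $F$ as a surface with corners at $\partial\Y$. Put two of the oriented arcs $\beta$ in one class if they bound a rectangle in $F$ without corners on its other two sides. By Euler characteristic there are $O(\|F\|)$ classes. So some arc $a$ of $F\cap Y$ carries the initial points of only $O(D)$ classes. Choose $a'\subset F'\cap Y$ in the same way. The points of $a\cap a'$ then fall into $Q=O(D^2)$ types, according to their pair of classes.

If $|a\cap a'|\le2Q$, we are done. Otherwise take $2Q+1$ points of $a\cap a'$ which are consecutive along $a$. Three of them, $z_1,z_2,z_3$, have the same type. For $s=2,3$ let $\gamma_s$ be the loop which goes from $z_1$ to $z_s$ along $a$ and returns along $a'$. Let $\beta$ start at $z_1$, and let $U$ be the component of $T$, or the annulus, on which it ends. The rectangles in $F$ and $F'$ show that transport along $\beta$ carries $\gamma_2$ and $\gamma_3$ into $\pi_1U$.

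Give $Y$ a hyperbolic metric with cusps and make $a,a'$ geodesic. The three distinct lifts $\tilde a'$, $\gamma_2\tilde a'$, $\gamma_3\tilde a'$ cross one lift $\tilde a$. It follows that $\gamma_2,\gamma_3$ do not fix a common cusp. Indeed, if the group of that cusp is generated by $z\mapsto z+1$, then lifts of simple geodesics have Euclidean width at most one, and at most two translates of $\tilde a'$ cross $\tilde a$. Hence one of $\gamma_2$, $\gamma_3$, $\gamma_2\gamma_3^{\pm1}$ is a nonperipheral loop $\gamma$. It can be drawn so as to meet $a'$ in $O(Q)$ points.

Transport along $\beta$ gives a singular annulus from $\gamma$ to $U$. If $U\subset T$, this annulus is essential because $\beta$ is. If $U$ is an annulus, push the far end into $\partial\Y$; the result is essential because $\gamma$ is nonperipheral. So $\gamma$ is homotopic into $\Phi\cap Y$.

Consequently $\Phi\cap Y$ has a nonperipheral boundary curve, and we fix one, $\delta$. The subsurface filled by $\gamma$ has a nonperipheral boundary curve which misses $\delta$ and meets $a'$ in $O(Q)$ points. Thus $d(a',\delta)$ is bounded in terms of $D$. Exchanging the roles of $a$ and $a'$ gives the same bound for $d(a,\delta)$.
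\end{proof}

\subsection{Parallel boxes}

We shall use a standard remark on normal surfaces.

\begin{itemize}
\item[(F)] Cut a manifold with $t$ tetrahedra along a normal surface which meets each boundary edge at most once. A resulting component which contains a vertex and has bounded Euler characteristic can be triangulated with $O(t)$ tetrahedra, the old boundary triangles being subdivided in a bounded way.
\end{itemize}

Indeed, the component consists of $O(t)$ polyhedra and an $I$-bundle lying between parallel normal discs. The base of the bundle has $O(t)$ boundary edges and, by additivity, Euler characteristic $O(t)$. It can therefore be retriangulated with $O(t)$ triangles.

\begin{lemma}\label{product}
Suppose that $Y_i^\pm$ is parallel.
\begin{enumerate}
\item[(i)] The $I$-bundle is a product. It defines an orientation preserving embedding $e$ of $Y_i^\pm$ in a side $Y_m^\mp$ of the opposite sign.
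\item[(ii)] If the template has polynomial size, then $e$ is isotopic to $he_0$, where $e_0$ belongs to a finite list and $h\in\Gamma(Y_m)$ has polynomial length.
\item[(iii)] If $m=i$, then $e$ is isotopic to a homeomorphism. For each essential $F$ it carries the arcs of $F$ on one side to those on the other, up to isotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Following the fibres gives a homeomorphism $e$ onto an incompressible subsurface of $\Y$, and $e$ preserves linking numbers with $L$. Orient both surfaces as parts of the model discs. Then each has exactly one boundary circle with positive linking number, and at least three with negative linking number. So $e$ preserves these orientations. On the other hand, $e$ reverses the orientation induced from $X$. Hence it changes the sign of the side, and the bundle is not twisted.

(ii) A neighbourhood of the union of $Y_m^\mp$ and the product is a copy $V$ of $Y_m\times I$. Its bottom is $Y_m^\mp$, and its top contains $Y_i^\pm$ in the position given by $e$. The frontier of $V$ is incompressible. Its boundary runs parallel to $\partial\Y$ and may be assumed to meet each edge at most once. We can therefore make the frontier normal by an isotopy fixing $\partial X$.

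By (F), $V$ has a polynomial triangulation which is bounded on $Y_i^\pm$ and $Y_m^\mp$. The rest of $\partial V$ has bounded topology. By layering polynomially many tetrahedra on it, we make the triangulation of all of $\partial V$ bounded. For each of the finitely many combinatorial types of the top, fix an identification with $Y_m$ respecting the boundary circles. This gives $e_0$, and the product structure gives $h$.

Double $V$ along $\partial Y_m\times I$. We obtain a polynomial triangulation of a closed surface times $I$, bounded at both ends. Lackenby and Purcell \cite{LP} proved, for closed orientable surfaces of genus at least two, that the number of tetrahedra in a triangulated product is at least a constant times the flip distance between one-vertex triangulations at its two ends. So the double of $h$ has polynomial length. By the distance formula, restricted to domains in $Y_m$, the image of $h$ in $G(Y_m)$ has polynomial length. Boundary twists do not affect the isotopy class of $he_0$.

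(iii) An incompressible subsurface homeomorphic to $Y_i$ is isotopic to $Y_i$. Since $F$ is essential, the tree dual to the lift of $F\cap Y_i^\pm$ embeds in the tree dual to the lift of $F$. So the intersection number of a closed curve $\gamma\subset Y_i^\pm$ with $\partial F$ is its translation length in the latter tree. This number is the same for $\gamma$ and $e\gamma$. By the Dehn--Thurston coordinates, these numbers, including those for the boundary circles, determine the arcs.
\end{proof}

\section{Random closed braid: the knot entropy}\label{s5}

\subsection{Reduction of templates}

\begin{theorem}\label{reduction}
Fix a template of polynomial size. Let $\phi=(\phi_i)$ be a function on $\Omega$ whose values are admissible and have polynomial length. Suppose that the images of the $\phi_i$ in $G(Y_i)$ have spellings with $q$ runs in total. Then $\Omega$ can be split so that, on each part and for all but $J$ indices $j$, all syllables of index $j$ are $j$-settled. The number $J$ depends only on $r_1,\dots,r_p$, $q$ and $g_0$. In particular it does not depend on $k$.
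\end{theorem}

\begin{proof}
We use induction on the multiset $\{r_1,\dots,r_p\}$. A step of the induction deletes an entry or replaces it by finitely many smaller ones, and this ordering is well founded. For $p=0$ there is nothing to prove.

If $X$ is reducible, it contains a normal sphere which bounds no ball. Each side of this sphere contains part of $L$, since every box links $L$. Cutting and capping gives two templates, of polynomial size by (F). The corresponding parts of $\phi$ are admissible, because the genus is additive. After fewer than $n$ such operations we may assume that $X$ is irreducible. Split $\Omega$ so that the index $i$ of Lemma \ref{heavy} is constant.

\medskip\noindent{\it Case 1: neither side of $Y_i$ is parallel.} Take the arcs $v^\pm\subset Y_i^\pm$ which Lemma \ref{heavy} gives for one word of $\Omega$. The manifold $X$ is the same for all words. So Lemmas \ref{heavy} and \ref{two} give
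\begin{equation}\label{tame}
d(v^+,\phi_iv^-)\le D'\qquad\text{on all of }\Omega,
\end{equation}
where $D'$ depends only on $p$ and $g_0$. Choose $h^\pm\in G(Y_i)$ with $h^\pm o$ near $v^\pm$, and put
$$y=\kappa(1,\phi_i,h^+),\qquad y'=\kappa(y,\phi_i,\phi_ih^-).$$
The factorization $\phi_i=y\cdot(y^{-1}y')\cdot(y'^{-1}\phi_i)$ is straight. The count in (A) is uniform in $h$, so $y\preceq1$ and $\phi_i^{-1}y'=\kappa(1,h^-,\phi_i^{-1}y)\preceq1$, however long $h^\pm$ may be. The point $yo$ is near the centre of the triangle $o,\phi_io,v^+$. By (\ref{tame}), $y'o$ is near the centre of the triangle $yo,\phi_io,v^+$, and hence near $yo$.

Apply Lemma \ref{transfer}. The syllables of the first and last factors are $\preceq1$, by (A). By (E), the middle factor has a straight factorization into factors near curve stabilizers, and their number is bounded independently of $k$. Apply Lemma \ref{transfer} again.

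By (C), the partial products of each new spelling can be moved a bounded distance into the corresponding stabilizer $\mathbb Z\times G(Z)\times G(Z')$. Project to $G(Z)$ and $G(Z')$. A syllable is $\asymp$ the pair of its projections, because the twisting coordinate takes polynomially many values. Collect all twists and all other factors which are $\preceq1$, and split $\Omega$ to make them constant. We obtain in $\Gamma(Y_i)$
$$\phi_i=c_0\psi_1c_1\cdots\psi_lc_l .$$
Here the $c_b$ are constants of polynomial length. Each $\psi_b$ has a spelling and is supported on a subsurface $Z_b$ with fewer than $r_i$ holes, taken from a finite list. Pairs of pants are omitted.

Replace $Y_i$ by $2l+1$ parallel copies. Reglue alternate copies by the $c_b$, and take the $Z_b$ on the remaining copies as new boxes. Each generator in $c_b$ costs boundedly many tetrahedra, so the new template has polynomial size. The new tuple gives the same link and is admissible. The induction hypothesis and Lemma \ref{transfer} finish this case.

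\medskip\noindent{\it Case 2: a side of $Y_i$ is parallel, with $m\ne i$ in Lemma \ref{product}.} The homeomorphism $\phi_i\times\mathrm{id}$ of the product slides $\phi_i$ into the box $Y_m$. So we may forget $Y_i$ and replace $\phi_m$ by $\phi_m\,(e\phi_ie^{-1})$ or by $(e\phi_ie^{-1})\,\phi_m$, according to the sign. Write $e=he_0$. The embedding $e_0$ induces an injective homomorphism $G(Y_i)\subset\Gamma(Y_i)\to G(Y_m)$. Apply it to the spelling of $\phi_i$, put $h^{\pm1}$ and the boundary twists into the jumps, and concatenate with the spelling of $\phi_m$. No run is reversed. There is one box fewer, and the induction hypothesis applies.

\medskip\noindent{\it Case 3: $Y_i^+$ is parallel to $Y_i^-$.} Let $e=he_0:Y_i^+\to Y_i^-$. By Lemmas \ref{heavy} and \ref{product}(iii), the map $f=\phi_ie$ moves the arc $a^+$ a bounded distance. Choose $x\in G(Y_i)$ with $xo$ near $a^+$, and put $u=\kappa(1,\phi_ih,x)$. The point $uo$ is near the centre of the triangle $o,fo,a^+$. By hyperbolicity $f$ moves it a bounded distance as well.

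Sliding $u$ through the product replaces $\phi_i$, without changing the link, by
$$\phi_i'=u^{-1}\phi_i\,eue^{-1}=(u^{-1}\phi_ih)\,(e_0ue_0^{-1})\,h^{-1}.$$
Lemma \ref{transfer}, applied to the straight factorization $\phi_ih=u\cdot(u^{-1}\phi_ih)$, provides a spelling of $\phi_i'$. Since $\phi_i'e=u^{-1}fu$, the function $\phi_i'$ satisfies (\ref{tame}) with $v^+=o$, $v^-=eo$ and a constant independent of $k$. We continue as in Case 1.

\medskip
In every case the numbers of new boxes, of new runs, and of indices lost in Lemma \ref{transfer} are bounded in terms of the $r_i$, $q$ and $g_0$ alone. The same therefore holds for $J$.
\end{proof}

\begin{corollary}\label{cor}
There is $J=J(n,g_0)$ with the following property. Let $\Omega$ consist of words whose closures have genus at most $g_0$. For each partition into $k$ blocks, $\Omega$ can be split so that on each part $W_j$ is $j$-settled for all but $J$ indices.
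\end{corollary}

\begin{proof}
Choose a braid for each permutation, and let $\tau_j$ be the one chosen for the permutation of $W_1\cdots W_j$, with $\tau_0=1$. Split $\Omega$ so that the $\tau_j$ are constant. The braids $x_j=\tau_{j-1}W_j\tau_j^{-1}$ are pure, and the whole braid is $x_1\cdots x_k\tau_k$. Let $M$ be the exterior of $\widehat\tau_k$. Let the only box $Y$ be a disc spanning the braid axis, with holes around the $n$ strings. A lift of $x_1\cdots x_k$ to $\Gamma(Y)$ is admissible and has a spelling with one run. The image of $x_j$ in $G(Y)$ is $\asymp W_j$. Apply Theorem \ref{reduction}.
\end{proof}

\subsection{The main inequality}

Give the letters arbitrary positive weights. The weight $\mu(\omega)$ of a word is the product of the weights of its letters. For a set $\Omega'$ of words and a time interval $I$, let $f_I(x)$ be the total weight of the distinct restrictions to $I$ of words in $\Omega'$ whose product over $I$ is $x\in B_n$.

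\begin{theorem}\label{ineq}
The words of length $N$ whose closures have genus at most $g_0$ can be divided into polynomially many classes with the following property. Each class has a partition of $[0,N]$ into at most $2J+1$ intervals $I$ such that every subset $\Omega'$ of the class satisfies
$$\mu(\Omega')\le N^{O(1)}\prod_I\|f_I\|_2 .$$
\end{theorem}

\begin{proof}
For each of the polynomially many partitions into at most $J+2$ blocks, fix a splitting as in Corollary \ref{cor}. Call an interval {\it good} for $\omega$ if it is the $j$th block of one of these partitions and $W_j$ is $j$-settled on the part containing $\omega$.

Put $s_0=0$. Stop at $s_a$ if $s_a=N$ or if $[s_a,N]$ is good. Otherwise let $s_{a+1}$ be the least $t>s_a$ for which $[s_a,t]$ is not good. There are at most $J$ steps, since $J+1$ steps would give a partition contradicting Corollary \ref{cor}. Each interval $[s_a,s_{a+1}-1]$ is good or empty. We get a partition into at most $2J+1$ intervals, each good or of length one. Classify the words by this partition and by the partitions and parts which witness goodness. There are polynomially many classes.

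Let $\omega$ be distributed on $\Omega'$ in proportion to its weight. Let $\omega_j$ be its restrictions to the intervals $I_j$, and $W_j$ their products. For each $j$ we have $W_j\preceq(A_j,B_j)$, where $A_j,B_j\preceq\omega_j$, $A_j\preceq\omega_{<j}$ and $B_j\preceq\omega_{>j}$. For intervals of length one this is trivial. A relation $x\preceq y$ bounds the conditional Shannon entropy $H(x\,|\,y)$ by $O(\log N)$. Writing $\mathcal I$ for mutual information and using the chain rule in both directions of time, we get
\begin{align*}
\sum_jH(\omega_j)-H(\omega)&=\frac12\sum_j\big[\mathcal I(\omega_j;\omega_{<j})+\mathcal I(\omega_j;\omega_{>j})\big]\\
&\ge\frac12\sum_j\big[H(A_j)+H(B_j)\big]-O(\log N)\\
&\ge\frac12\sum_jH(W_j)-O(\log N).
\end{align*}
Since $\log\mu(\Omega')=H(\omega)+\sum_j\mathbf E\log\mu(\omega_j)$, it follows that
$$\log\mu(\Omega')\le\sum_j\Big[H(\omega_j\,|\,W_j)+\mathbf E\log\mu(\omega_j)+\tfrac12H(W_j)\Big]+O(\log N).$$
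By Jensen's inequality the $j$th bracket is at most $\mathbf E\log f_{I_j}(W_j)+\frac12H(W_j)$. By Jensen's inequality again, this is at most $\log\|f_{I_j}\|_2$.
\end{proof}

\subsection{Probability of a given link}

\begin{theorem}\label{entropy}
1) There is $C=C(n,\mu,g_0)$ such that for all $N\ge2$
$$\mathbf P\{g(\widehat w_N)\le g_0\}\le N^C\rho^N .$$
2) If $P_{N_0}(L)>0$, then (\ref{main}) holds, with $C$ depending also on $L$, for all large $N$ of the parity of $N_0$. In particular, along these $N$,
$$\lim_{N\to\infty}\frac{\log P_N(L)}N=\log\rho .$$
\end{theorem}

\begin{proof}
In Theorem \ref{ineq} we have $f_I\le\mu^{*|I|}$, so $\|f_I\|_2\le\rho^{|I|}$. This proves 1) and the upper bound in 2).

The group $B_n$ has the rapid decay property \cite{BM}: the convolution norm of a function supported in the ball of radius $R$ is at most a polynomial in $R$ times its $\ell^2$ norm. Hence, for $b\ge2$,
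$$\mu^{*2b}(1)=\|\mu^{*b}\|_2^2\ge b^{-O(1)}\rho^{2b}.$$
It remains to note that $P_N(L)\ge\mu^{*(N-N_0)}(1)\,P_{N_0}(L)$.
\end{proof}

The hypothesis of 2) holds, for some $N_0$, for every link of braid index at most $n$.

\section{Braids with a given closure: drift and volume}\label{s6}

Since $B_n$ is not amenable, the unconditioned walk has positive drift. Fixing the closure destroys the drift.

\begin{theorem}\label{crumple}
For $L$ and $N$ as in Theorem \ref{entropy} there are constants $C,c>0$, independent of $N$ and $R$, such that
$$\mathbf P\Big\{\max_{s<t\le N}|w_s^{-1}w_t|\ge R\ \Big|\ \widehat w_N=L\Big\}\le N^Ce^{-cR^2/N}.$$
So with conditional probability tending to one, every sub-braid has length $O(\sqrt{N\log N})$. The crossing number and the genus of its closure satisfy the same bound.
\end{theorem}

\begin{proof}
Fix $s,t$ and a class of Theorem \ref{ineq}. If $|w_s^{-1}w_t|\ge R$, then for one of the intervals $I$ the product over $I\cap[s,t]$ has length at least $R'=R/(2J+1)$. Fix this interval too, and let $\Omega'$ be the corresponding set of words. Then
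$$f_I\le\mu^{*a}*\big(\mathbf 1_{\{|x|\ge R'\}}\,\mu^{*b}\big)*\mu^{*a'},\qquad a+b+a'=|I| .$$
The Carne--Varopoulos estimate \cite{Car}, in its $\ell^2$ form, bounds the norm of the middle factor by $2\rho^be^{-c'R'^2/b}$. Left and right convolution by $\mu$ both have norm $\rho$. So $\mu(\Omega')\le N^{O(1)}\rho^Ne^{-cR^2/N}$. Sum over the polynomially many choices and divide by the lower bound in (\ref{main}).
\end{proof}

\begin{theorem}\label{volume}
Let $V(K\,|\,g_0)$ be the number of braids $\beta\in B_n$ with $|\beta|\le K$ and $g(\widehat\beta)\le g_0$. For every $g_0\ge0$,
$$\lim_{K\to\infty}\frac{\log V(K\,|\,g_0)}K=\frac v2 .$$
The same holds for the braids whose closure is the unknot.
\end{theorem}

\begin{proof}
Write each braid as its lexicographically first shortest word, and give all letters weight one. Subwords of such words are again of this kind, so $\|f_I\|_2^2\le V(|I|)$. The number of intervals is bounded, and Theorem \ref{ineq} gives the upper bound.

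The closure of $\delta=\sigma_1\cdots\sigma_{n-1}$ is the unknot, and the centralizer of $\delta$ consists of its powers \cite{BDM}. By the exponent sum, at most $4K+1$ elements $u$ with $|u|\le K$ give the same conjugate $u\delta u^{-1}$. So at least $V(K)/(4K+1)$ braids of length at most $2K+n$ close up to the unknot.
\end{proof}

\section{Conclusion}

\subsection{Remarks on the limit of many strings}

Take the uniform measure on the Artin generators and their inverses. The norm $a_n$ of $\sum_{i\le n}(\sigma_i+\sigma_i^{-1})$ is subadditive in $n$, and $\rho(B_{n+1})=a_n/2n$. So $\rho(B_n)$ tends to a limit $\rho_\infty\le\rho(B_3)<1$. The generators with odd indices commute, which gives $\rho_\infty\ge\frac12$. Theorem \ref{entropy} now shows that for every knot $L$, with $N$ of the admissible parity,
$$\lim_{n\to\infty}\lim_{N\to\infty}P_N(L)^{1/N}=\rho_\infty\in[\tfrac12,1).$$
Thus the knot entropy stabilizes, as do the characteristics of locally free groups in \cite{VNB}.

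The order of the limits matters in our proof, since the constants depend on $n$. We obtain nothing when $n$ grows as a power of $N$, and we do not settle the conjecture for polygons in the cubic lattice. We also do not determine the power of $N$ in (\ref{main}).

\subsection{Physical meaning of the results}

A closed braid models a bundle of directed polymers closed into a ring. By Theorem \ref{entropy}, the free energy needed to impose a given knot is $-N\log\rho+O(\log N)$. Its extensive part is the cost of making the braid trivial, and the choice of the knot affects only the logarithmic term. Neither conjugations nor exchange moves contribute entropy proportional to $N$, because whatever they insert at one place has to be undone at another. Theorem \ref{crumple} shows that the cost is paid all along the bundle: no part of it is allowed to become extensively entangled. This is the square root bound of the crumpled globule hypothesis, up to the factor $\sqrt{\log N}$.

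\end{document}
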